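\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}_{n,L}}

\begin{document}

\title{Deterministic 2-photon one-way quantum computation\\
with $3/2$ Pockels cells per output qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pauli corrections of a deterministic one-way computer take two on/off
Pockels cells per output qubit. We prove that a 2-photon $(2n+2)$-qubit cluster
state delivers the $n$-qubit output of any circuit of up to $2^{n/2}$ gates with
$3n/2+O(\sqrt n)$ cells. The output is exact for every measurement outcome, and
the correction apparatus does not depend on the circuit. We also prove that the
factor $3/2$ is optimal whenever the output photon carries $n+o(n)$ qubits,
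already for circuits of $O(n^3)$ gates. This lower bound holds for arbitrary
entangled states, measurements and correction channels.
\end{abstract}

\maketitle

A one-way quantum computer runs an algorithm by measuring part of a cluster
state \cite{RB}. Because the outcomes are random, feed-forward (FF) enters
twice: it adapts later measurement bases, and it removes the byproduct operator
left on the output. When the output is to be used as a quantum state, the second
step requires active devices. For $n$ output qubits there are $4^n$ Pauli
byproducts, which call for $2n$ on/off Pockels cells.

Prevedel \textit{et al.} implemented both kinds of FF actively with four photons
\cite{Prevedel}. Vallone \textit{et al.} \cite{Vallone} used a 2-photon 4-qubit
cluster state, in which adaptive measurements within a photon need only passive
optics. They obtained deterministic single qubit rotations with just the two
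cells of the Pauli correction. Lib and Bromberg extended passive FF measurements
to many qubits per photon \cite{Lib}.

The cost that remains is that of remote state preparation, with one classical bit
for each cell. Lo conjectured that $n$ qubits require $2n$ bits, even in a product
state \cite{Lo}. Leung and Shor proved this for exact protocols that leak nothing
to the receiver beyond the output \cite{LS}. Hayashi \textit{et al.} removed the
leakage assumption for one qubit and one Bell pair \cite{HHH}. Bennett
\textit{et al.} reached $n+o(n)$ bits with $n$ ebits by allowing a small failure
probability \cite{BDSSTW,BHLSW} (see also \cite{KL}), but repairing the failures
by teleportation brings the worst case back to $2n$. Lalonde gave an exact $n$-bit
protocol for real amplitudes, which uses exponentially many catalytic ebits
\cite{Lalonde}.

How many cells does a deterministic 2-photon computer need, then, if it is limited
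to about one ebit per output qubit? The limit matters because each further qubit
doubles the number of modes of a photon. This Letter shows that the answer is
$3/2$ per output qubit. The work is theoretical and assumes ideal components.

\textbf{Model and result}. Photon A is measured in a way that depends on the
desired output $\ket\psi\in\C^d$, $d=2^n$. The outcome selects one of $N$ settings
$\alpha$. Photon B then undergoes a channel that depends on $\alpha$ only. The
scheme is \textit{deterministic} for a family of states if it outputs exactly
$\ket\psi$, with probability one, for every member of the family.

With $k$ on/off cells one has $N\le2^k$. Conversely, $k=\lceil\log_2N\rceil$ cells
select among any $N$ fixed unitaries. Split photon B evenly over $2^k$ paths, let
cell $j$ shift by $\pi$ the paths whose $j$th bit is 1, and recombine the paths in
a Hadamard multiport. The photon leaves in path $\alpha$, which holds a passive
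interferometer \cite{Reck}. A reverse pass through the same cells returns it to a
fixed path.

Let $\F$ be the set of $n$-qubit states produced from $\ket{0\cdots0}$ by at most
$L$ arbitrary two qubit gates. Ancillas are allowed if they end in $\ket0$.

\textit{Theorem.} (i) A 2-photon $(2n+2)$-qubit linear cluster state admits a
deterministic scheme for $\F$, with unitary corrections, such that
\begin{equation}\label{upper}
\log_2N\le n+\max\{n/2,\ \log_2L\}+O(\sqrt n).
\end{equation}
(ii) There is a constant $C$ such that, for $L\ge Cn^3$ and $0\le\Delta\le n/6$,
every deterministic scheme for $\F$ in which photon B carries at most $n+\Delta$
qubits has
\begin{equation}\label{lower}
\log_2N\ge 3n/2-2\Delta-O(\log n).
\end{equation}

All implied constants are absolute. Part (ii) places no restriction on the shared
state, on the size of system A, or on ancillas added locally to B. For
$Cn^3\le L\le2^{n/2}$ and $1\le\Delta=o(n)$ the optimal number of cells is
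therefore $3n/2+o(n)$. Table \ref{tab} compares this with earlier schemes.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c}
Scheme & Outputs & Ebits & Cells & Failure\\ \hline
Pauli \cite{RB,Vallone} & all & $n$ & $2n$ & $0$\\
Ref.~\cite{BHLSW} & all & $n$ & $n+o(n)$ & $>0$\\
Ref.~\cite{Lalonde} & real & $2^{n-1}-1$ & $n$ & $0$\\
This work & $\F$ & $n+1$ & $\frac32n+o(n)$ & $0$
\end{tabular}
\end{ruledtabular}
\caption{Resources for $n\ge3$ output qubits and $L\le2^{n/2}$. The third column
counts the ebits that must be present. Ref.~\cite{Lalonde} consumes only $n$ of
them.}\label{tab}
\end{table}

For part (i), assign the odd qubits of the chain to photon A and the even ones to
photon B. The adjacency matrix between the two sets is triangular with unit
diagonal, so the photons are maximally entangled in dimension $2d$. It suffices to
find $N$ isometries $T_\alpha:\C^d\to\C^{2d}$ such that each $\psi\in\F$ has
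probabilities $p_\alpha(\psi)$ with
\begin{equation}\label{rsp}
\sum_\alpha p_\alpha(\psi)\,T_\alpha\proj\psi T_\alpha^\dagger=\openone/2d .
\end{equation}
This is the criterion of Ref.~\cite{HHH}, with isometries in place of unitaries.
In the Schmidt basis, the transposed terms of \eqref{rsp}, multiplied by $2d$, form
a measurement of photon A. A passive interferometer realizes it. Outcome $\alpha$
leaves photon B in $T_\alpha\ket\psi$, and a unitary independent of $\psi$ turns
this into $\ket\psi\ket0$.

The plan is to cut $\psi$ into about $\sqrt d$ blocks, randomize it within the
blocks and dephase between them. The block weights are then nearly equal, and the
extra qubit is used to equalize them exactly. Below, $\|\cdot\|$ is the Euclidean
norm of a vector and $\|\cdot\|_2$ the Hilbert--Schmidt norm of a matrix.

\textbf{Dephasing with adjustable splitting}. Dephasing $m$ blocks takes $m$
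settings. Almost the same number also controls $m$ splitting ratios independently.

\textit{Lemma 1.} For $m\ge2$ there are $m\,2^{O(\sqrt{\log m})}$ isometries
$\C^m\to\C^m\otimes\C^2$ and a number $\kappa_0=\Omega(1/\log m)$ with the
following property. For every $\xi\in\mathbb R^m$ with $\|\xi\|\le\kappa_0$, some
mixture of the isometries is the channel
\begin{equation}\label{split}
\omega\mapsto\sum_i\omega_{ii}\,\proj i\otimes\frac{\openone+\xi_i\sigma_z}{2}.
\end{equation}

\textit{Proof.} By Behrend's theorem \cite{Behrend}, for some integer
$Q_0\le m\,2^{O(\sqrt{\log m})}$ there are distinct integers
$x_1,\dots,x_m\in(Q_0,2Q_0]$ such that $x_j+x_l=2x_i$ only if $i=j=l$. Using such
sets to suppress cross terms is an idea from combinatorics and fast matrix
multiplication \cite{RS}. Put $Q=5Q_0$ and $\zeta=e^{2\pi \mathrm{i}/Q}$. For
$t\in\mathbb Z_Q$ and $b\in\{0,1\}$ take the isometry
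\[
\ket i\mapsto\ket i\otimes
\frac{\zeta^{x_it}\ket++(-1)^b\zeta^{2x_it}\ket-}{\sqrt2}
\]
with weight
\[
p(t,b)=\frac1{2Q}\Big[1+2(-1)^b\sum_l\xi_l\cos\frac{2\pi x_lt}{Q}\Big].
\]
The weights sum to one. In the coefficients of $\ket{i,+}\bra{j,+}$ and
$\ket{i,-}\bra{j,-}$, the sum over $b$ removes $\xi$ and the sum over $t$ leaves
$\omega_{ij}\delta_{ij}/2$. The coefficient of $\ket{i,-}\bra{j,+}$ is
\[
\frac{\omega_{ij}}2\sum_l\xi_l
\big(\delta_{2x_i,\,x_j+x_l}+\delta_{2x_i+x_l,\,x_j}\big),
\]
with equalities modulo $Q$. The second term vanishes because
$0<2x_i+x_l-x_j<Q$. The first forces $i=j=l$ because $|2x_i-x_j-x_l|<Q$. Since
$\ket+\bra-+\ket-\bra+=\sigma_z$, we obtain \eqref{split}, provided $p\ge0$.

We now enlarge the set of allowed $\xi$ to a ball, by a random sign argument in the
spirit of Kashin \cite{Kashin}. Put $\tau=\sqrt{2\ln4Q}$, $\gamma=\sqrt{1+\ln m}$
and $\eta=1/(16\gamma^2)$. Call a unit vector $u$ \textit{flat} if, for some $k$,
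it has $k$ nonzero entries, all equal to $\pm1/\sqrt k$. Call it \textit{tame} if
moreover $|\sum_lu_l\cos(2\pi x_lt/Q)|\le\tau$ for all $t$. For tame $u$, the choice
$\xi=u/2\tau$ gives $p\ge0$.

Fix a support of size $k$ and draw the signs at random. By Hoeffding's inequality
the vector is tame with probability at least $1-2Qe^{-\tau^2/2}=1/2$. Let $H$ be
its Hamming distance from the tame vectors on that support. The bounded differences
inequality \cite{McD}, applied to both tails of $H$, gives
$\Pr(H=0)\Pr(H>\eta k)\le e^{-\eta^2k}$. Hence
\[
\Pr(H>\eta k)\le\min\{\tfrac12,2e^{-\eta^2k}\}\le e^{-\eta^2k/2}.
\]
Draw $R=\lceil2\eta^{-2}\ln6m\rceil$ independent diagonal sign matrices $\Sigma_r$.
There are at most $(2m)^k$ flat vectors of support size $k$, and
$\sum_k(2m)^ke^{-R\eta^2k/2}<1$. So we can fix the $\Sigma_r$ such that every flat
vector lies within distance $2\sqrt\eta=1/2\gamma$ of some $\Sigma_ru$ with $u$
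tame.

Every unit vector $f$ has overlap at least $1/\gamma$ with a flat vector. Indeed, if
$A$ is the largest overlap, the $k$th largest $|f_i|$ is at most $A/\sqrt k$, so
$1\le A^2\gamma^2$. Thus $f$ has overlap at least $1/2\gamma$ with some
$\Sigma_ru$. By the separation theorem, the convex hull of the vectors $\Sigma_ru$
contains the ball of radius $1/2\gamma$.

The sign of $\xi_i$ is reversed by applying $\sigma_x$ to the added qubit in block
$i$, and \eqref{split} is affine in $\xi$. The resulting $2QR$ isometries prove the
lemma with $\kappa_0=1/(4\gamma\tau)$. \hfill$\square$

\textbf{Exact balancing}. For a density matrix $\omega$ on $\C^m$ write
$w(i)=\omega_{ii}$ and $\delta(i)=w(i)-1/m$.

\textit{Lemma 2.} There is a constant $c>0$ such that the following holds with
$\kappa=c/n^2$. For $2\le m=2^{\ell-1}\le d$ there are $m\,2^{O(\sqrt n)}$
isometries $\C^m\to\C^{2m}$ such that every $\omega$ with $\|\delta\|\le\kappa/m$
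is mapped to $\openone/2m$ by some mixture of them.

\textit{Proof.} Choose $c$ so that $\kappa\le\min\{1/2,\kappa_0/2\ell\}$. Label the
output basis by $y\in\{0,1\}^\ell$, and let $y^{(j)}$ be $y$ with bit $j$ deleted.
Pick $j\in\{1,\dots,\ell\}$ uniformly, apply Lemma 1 with a vector $\xi^j$, and
insert the added qubit at position $j$. The output is diagonal, with entries
\[
v(y)=\frac1{2\ell}\sum_jw(y^{(j)})\big[1+(-1)^{y_j}\xi^j(y^{(j)})\big].
\]
The function $r(y)=\sum_j\delta(y^{(j)})$ has mean zero and
$\|r\|\le\sqrt2\,\ell\|\delta\|$. Let $A_j$ denote averaging over the first $j$
bits, so that $r=\sum_j(A_{j-1}-A_j)r$. The $j$th term is an orthogonal projection
of $r$ and is odd under flipping $y_j$. It therefore equals
$-(-1)^{y_j}f_j(y^{(j)})$ for some $f_j$ with $\|f_j\|\le\ell\|\delta\|$.

Set $\xi^j(i)=f_j(i)/w(i)$. Since $w(i)\ge1/2m$, we have
$\|\xi^j\|\le2\ell\kappa\le\kappa_0$, as Lemma 1 requires. Finally
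$v=(\ell/m+r-r)/2\ell=1/2m$. \hfill$\square$

\textbf{Deterministic circuit outputs}. To prove (i) we may assume $L\le d$, since
otherwise the Pauli corrections satisfy \eqref{upper}. Write
$\C^d=\C^m\otimes\C^{d/m}$, and let $\delta_\phi$ be the vector $\delta$ of the
reduced state of $\ket\phi$ on $\C^m$. We seek one unitary $U$ with
\begin{equation}\label{flat}
\|\delta_{U\psi}\|\le\kappa/m\quad\text{for all }\psi\in\F .
\end{equation}
As in Ref.~\cite{BHLSW}, we combine a random choice with a net.

For Haar random $\phi$, the squared amplitudes are distributed as $e_x/\sum_ye_y$.
Here the $e_x$ are independent exponential variables of mean one, and their sum is
independent of the ratios. Let $h\in\mathbb R^m$ be a unit vector with zero sum.
For $0\le\theta\le1/2$, Jensen's inequality and $-\ln(1-z)\le z+z^2$ for
$|z|\le1/2$ give
\[
\E\,e^{\theta d\,h\cdot\delta_\phi}\le\prod_i(1-\theta h_i)^{-d/m}
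\le e^{\theta^2d/m}.
\]
With $\theta=\kappa/8$ this yields
$\Pr(h\cdot\delta_\phi>\kappa/4m)\le e^{-d\kappa^2/64m}$. The vectors $h$ have a
$1/2$-net of size at most $5^m$, so
\[
\Pr(\|\delta_\phi\|>\kappa/2m)\le5^me^{-d\kappa^2/64m}.
\]

A circuit of $L$ gates involves at most $n+2L$ qubits. Listing the gate positions
and specifying each gate to precision $2^{-O(n)}$ gives a $(\kappa/4m)$-net of $\F$
of size $e^{O(nL)}$. Also $\|\delta_\phi-\delta_{\phi'}\|\le2\|\phi-\phi'\|$. A Haar
random $U$ thus satisfies \eqref{flat} with positive probability when
$d\kappa^2/64m>m\ln5+O(nL)$. This holds if $m$ is the largest power of two not
exceeding
\[
c'\min\{\sqrt d/n^2,\ d/(n^5L)\},
\]
for a small constant $c'$. If this quantity is below 2, the Pauli corrections again
satisfy \eqref{upper}.

Each $T_\alpha$ now consists of $U$, followed by one of the $(d/m)^2$ Pauli
operators on the second factor and one isometry of Lemma 2 on the first. Uniform
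weights on the Pauli operators produce $\omega\otimes\openone/(d/m)$, and Lemma 2
then gives \eqref{rsp}. The number of settings is $(d^2/m)\,2^{O(\sqrt n)}$, which
proves \eqref{upper}.

The scheme evades the bound of Ref.~\cite{LS} because the probabilities $p_\alpha$
depend on $\psi$.

\textbf{Test states}. We turn to part (ii). We may assume that $n$ is large and
$N\le d^2$. We first construct circuit outputs that imitate Gaussian vectors.

Take the four-point Gauss--Laguerre rule, round its weights finely to dyadic
probabilities, and move its nodes to restore the first four moments. The implicit
function theorem allows this, since the Jacobian is a rescaled Vandermonde matrix.
We get a variable $u>0$ with $\E u^k=k!$ for $k\le4$. Let $z$ be $\sqrt u$ times a
uniform eighth root of unity. Then $z$ is a function of a constant number $c_0$ of
uniform bits, and $\E z^k\bar z^l=k!\,\delta_{kl}$ for $k,l\le4$.

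Draw a uniformly random polynomial $P$ of degree below $160n$ over
$\mathrm{GF}(2^n)$. Let $g_x$ be the value of $z$ at the first $c_0$ bits of $P(x)$.
The entries of $g\in\C^d$ are $160n$-wise independent.

Let $F$ be a polynomial of degree at most two in $g$ and at most two in $\bar g$.
Its mean and its root mean square $F_{\rm rms}$ are the same as for a standard
complex Gaussian vector. For $q=40n$, the moment $\E|F|^q$ is the same as for fully
independent entries, and in that case $F$ has degree at most $4c_0$ in uniform
bits. Bonami's inequality, $(\E|F|^q)^{1/q}\le(q-1)^{\deg F/2}F_{\rm rms}$
\cite{OD}, and Markov's inequality give
\begin{equation}\label{tail}
\Pr(|F|>aF_{\rm rms})\le d^{-40},\qquad a=2q^{2c_0}=n^{O(1)}.
\end{equation}
The entries of $X=\proj g-\openone$ have mean zero and are orthonormal, so
\begin{equation}\label{iso}
\E\tr(MX)=0,\qquad\E|\tr(MX)|^2=\|M\|_2^2 .
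\end{equation}
In particular, the event $\Omega=\{d/2\le\|g\|^2\le2d\}$ fails with probability at
most $d^{-40}$.

On $\Omega$, the state $\psi=g/\|g\|$ belongs to $\F$. Start from the uniform
superposition and compute $P(x)$ by Horner's rule, with $O(n^3)$ gates. Rotate a flag
qubit to amplitude $g_x/\max|z|$, and uncompute $P(x)$. The flagged branch is $\psi$
and has a known probability bounded below by a constant. Exact amplitude
amplification \cite{BHMT} produces it with $O(1)$ repetitions.

\textbf{Reduction of general corrections}. Fix a deterministic scheme. Let $\rho$ be
the initial state of photon B, whose dimension is at most $D=2^{n+\Delta}$. Dilate
channel $\alpha$ to an isometry $V_\alpha$ into $\C^d\otimes E_\alpha$. The output
is pure, so on $\Omega$
\begin{equation}\label{dec}
\rho=\sum_\alpha\rho_\alpha(g),\quad
V_\alpha\rho_\alpha(g)V_\alpha^\dagger=\proj\psi\otimes\sigma_\alpha(g),
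\end{equation}
where the $\rho_\alpha$ are the unnormalized conditional states. Set
$\sigma_\alpha=0$ outside $\Omega$. We show that only a small part of $E_\alpha$
matters.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\E\sigma_\alpha$. Let
$\Pi$ project onto the eigenvectors after the $k$th, and put
$s_k=\sum_{j>k}\lambda_j$. The operator $\E[\proj\psi\otimes\Pi\sigma_\alpha\Pi]$
has trace $s_k$. Its rank is at most $D$, since it is supported on the range of
$(\openone\otimes\Pi)V_\alpha$. With primes denoting an independent copy, the trace
of its square gives
\begin{align*}
s_k^2/D&\le\E\big[|\langle\psi'|\psi\rangle|^2
\tr(\Pi\sigma_\alpha\Pi\sigma'_\alpha)\big]\\
&\le(2a^2/d)\,\lambda_{k+1}s_k+d^{-40}.
\end{align*}
The second line applies \eqref{tail} to $\langle\psi'|g\rangle$. As long as
$s_k\ge d^{-19}$, it follows that $\lambda_{k+1}\ge s_kd/(4a^2D)$, so $s_k$ decays
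geometrically. Hence $s_G\le d^{-19}$ for
\[
G=\lceil80\,n\,a^2\,2^\Delta\rceil .
\]
Let $\Pi_\alpha$ be the projector $\Pi$ for $k=G$. By Markov's inequality,
\begin{equation}\label{leak}
\sum_\alpha\tr\Pi_\alpha\sigma_\alpha(g)\le d^{-12}
\end{equation}
except with probability $d^{-5}$.

For $e\in\ker\Pi_\alpha$ with $\|e\|\le1$, define the contraction
$W_{\alpha,e}:\ket\phi\mapsto V_\alpha^\dagger(\ket\phi\ket e)$. Call it
\textit{basic} if $e$ belongs to a fixed orthonormal basis of $\ker\Pi_\alpha$. This
basis has at most $G$ elements. A sesquilinear form that is bounded by $\beta$ on the
basic pairs of setting $\alpha$ is therefore bounded by $G\beta$ at
$(W_{\alpha,e},W_{\alpha,e})$. Let $\mathcal W$ be the compact set of all
$W=W_{\alpha,e}$ with $\|W\|_2^2\ge d/4$. It does not depend on $g$.

Call $g$ \textit{regular} if $\Omega$ and \eqref{leak} hold and
$|\tr(W'^\dagger WX)|\le a\sqrt d$ for all basic pairs of each setting. By
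\eqref{tail} and \eqref{iso}, each of the last conditions fails with probability at
most $d^{-40}$.

For regular $g$, diagonalize the $\sigma_\alpha$ in \eqref{dec}. This writes $\rho$
as a mixture of unit vectors $V_\alpha^\dagger(\ket\psi\ket{e_j})$. Discard the terms
with $\|\Pi_\alpha e_j\|>d^{-3}$, whose total weight is at most $d^{-6}$. In the
others, replace $e_j$ by $(\openone-\Pi_\alpha)e_j$. We obtain, in trace norm,
\begin{equation}\label{mix}
\Big\|\rho-\sum_jp_jW_j\proj\psi W_j^\dagger\Big\|_1\le3d^{-3},
\end{equation}
with $\sum_jp_j\ge1/2$ and $\|W_j\psi\|\ge1-d^{-3}$. Each $W_j$ lies in $\mathcal W$,
because $G\le d^{1/6}n^{O(1)}$ and hence
\[
\|W_j\|_2^2\ge\|W_jg\|^2-Ga\sqrt d\ge d/4 .
\]
In particular $\mathcal W$ is not empty.

\textbf{Optimality of the factor $3/2$}. We build an observable, linear in $X$, whose
expectation is positive on every term of \eqref{mix} when $N$ is too small. This
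will conflict with the fact that $\rho$ does not depend on $g$.

Regard matrices as vectors, and let $J=\sum_lq_l\proj{U_l}$, with
$U_l\in\mathcal W$, minimize $\mu=\tr J^2$ over the convex hull of
$\{\proj W:W\in\mathcal W\}$. Minimality implies
\[
\nu(W):=\sum_lq_l|\tr U_l^\dagger W|^2\ge\mu\quad\text{for all }W\in\mathcal W.
\]
The operator $J$ has rank at most $NG$ and trace at least $d/4$. This refinement of
the rank count in Ref.~\cite{HHH} gives
\begin{equation}\label{mu}
\mu\ge d^2/(16NG).
\end{equation}

Take $Y=\sum_lq_lU_lXU_l^\dagger$, and put $M_l=U_l^\dagger W$ and
$M_l'=U_l^\dagger W'$. Substituting $\bra gM_l\ket g=\tr M_l+\tr(M_lX)$ gives the
identity
\begin{multline}\label{id}
\bra gW^\dagger YW\ket g=\nu(W)\\
+2\operatorname{Re}\tr[(JW)^\dagger WX]+Z(W,W).
\end{multline}
Here $JW=\sum_lq_l\tr(U_l^\dagger W)U_l$, and
\[
Z(W,W')=\sum_lq_l\big[\tr(M_lX)\tr(M_l'^\dagger X)
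-\bra gM_l'^\dagger M_l\ket g\big].
\]
We bound the last two terms of \eqref{id} uniformly in $W$.

For each setting, fix a Hilbert--Schmidt orthonormal basis of the span of the
matrices $JW_{\alpha,e}$. For a basis element $B$ and a basic $W$, the variable
$\tr(B^\dagger WX)$ has root mean square at most 1. If all these variables are at
most $a$ in modulus, then for every $W\in\mathcal W$
\begin{equation}\label{b1}
|\tr[(JW)^\dagger WX]|\le Ga\|JW\|_2\le Ga\,\nu(W)^{3/4}.
\end{equation}
The last step uses $J\le\sqrt\mu\,\openone$, whence
$\|JW\|_2^2\le\sqrt\mu\,\nu(W)$.

For the last term, Wick's theorem reads
\begin{multline*}
\tr(MX)\tr(M'^\dagger X)={:}\bra gM\ket g\bra gM'^\dagger\ket g{:}\\
+\tr[(MM'^\dagger+M'^\dagger M)X]+\tr(M'^\dagger M),
\end{multline*}
where the colons denote Gaussian normal ordering. Therefore
\[
Z(W,W')={:}\bra{g,g}K\ket{g,g}{:}+\sum_lq_l\tr(M_lM_l'^\dagger X),
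\]
with $K=\sum_lq_lM_l\otimes M_l'^\dagger$. The first term has root mean square at
most $2\|K\|_2$. Since $W$ and $W'$ are contractions,
\[
\|K\|_2\le\Big\|\sum_lq_lU_l^\dagger\otimes U_l\Big\|_2=\sqrt\mu .
\]
The second term has root mean square at most $\sqrt d$, by \eqref{iso}. Applying
\eqref{tail} to the basic pairs gives, for every $W\in\mathcal W$,
\begin{equation}\label{b2}
|Z(W,W)|\le Ga(2\sqrt\mu+\sqrt d).
\end{equation}
Altogether, $g$ is regular and satisfies \eqref{b1} and \eqref{b2} except with
probability $d^{-5}+(3NG^2+1)d^{-40}\le d^{-4}$.

Suppose now that
\begin{equation}\label{hyp}
\mu\ge\max\{(8Ga)^4,\ 8Ga\sqrt d\}.
\end{equation}
For such $g$, each of the last two terms in \eqref{id} has modulus at most
$\nu(W)/4$. Thus $\bra gW^\dagger YW\ket g\ge\mu/2$ throughout $\mathcal W$. The
operator norm of $Y$ is at most $2d$, so \eqref{mix} implies
\[
S:=\tr\rho Y\ge\frac{\mu}{8d}-\frac6{d^2}\ge\frac1d .
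\]
On the other hand, $S=\tr(MX)$ for the fixed matrix
$M=\sum_lq_lU_l^\dagger\rho U_l$, and $\|M\|_2\le1$. By \eqref{iso}, $\E S=0$ and
$\E S^2\le1$. The Cauchy--Schwarz inequality on the exceptional event then gives
\[
0=\E S\ge(1-d^{-4})/d-d^{-2}>0,
\]
a contradiction.

So \eqref{hyp} is false. Since $\Delta\le n/6$, this means
$\mu\le2^\Delta\sqrt d\,n^{O(1)}$. Equation \eqref{mu} yields
$N\ge d^{3/2}\,2^{-2\Delta}/n^{O(1)}$, which is \eqref{lower}. The theorem is proved.

In summary, one additional qubit per photon removes asymptotically a quarter of the
Pockels cells of a deterministic 2-photon computer, with no loss of fidelity or
success probability. No scheme for general polynomial-size circuits does better at
the same entanglement rate. Part (i) covers $n$ parallel copies of the rotation
algorithm of Ref.~\cite{Vallone}. Hence the $2n$ bits conjectured for product states
in Ref.~\cite{Lo} are not needed, even with zero error, in the worst case, and with
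only $n+1$ ebits.

The saving is asymptotic, and we claim none for a few qubits. The measurement of
photon A acts jointly on its qubits and is computed from the amplitudes of $\psi$.
The passive networks grow exponentially with $n$, as does the number of modes, and
$U$ and the signs $\Sigma_r$ are shown to exist by a random choice. The lower bound
does not decide whether \eqref{upper} is tight for $L>2^{n/2}$, or whether product
states alone allow a smaller factor.

\end{document}
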